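\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\title{Existence and uniqueness of equilibrium measures for cusp maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\HD{\mathrm{HD}}
\newcommand\dist{\mathrm{dist}}
\newcommand\cM{\mathcal{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\fP{\mathfrak{P}}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\begin{abstract}
We prove existence and finiteness of equilibrium measures, for potentials with a pressure gap, for all piecewise monotone interval maps with power-law critical points and singularities. For transitive maps the measure is unique and the pressure is analytic. No Schwarzian, recurrence or growth condition is imposed. One flat critical point can destroy existence.
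\end{abstract}
\maketitle

\section{Introduction}

We want to know when a piecewise monotone interval map has an equilibrium measure, and when it has only one. The map may have discontinuities, critical points and points of infinite derivative. Dobbs \cite{Dobbs:Pesin} described what such a measure must look like, supposing that it exists and that a conformal measure is available. We dispense with both suppositions for maps which obey a power law at the ends of their branches. Nothing is assumed about the orbits of these ends, and the derivative need only be H\"older. The main result is Theorem~\ref{thm:main}. We also obtain criteria for absolute continuity which need neither slow recurrence nor an integrable Lyapunov exponent, and we show that existence can fail in the full class of \cite{Dobbs:Pesin}.

Potentials of bounded variation are treated in \cite{DKU}. For the unbounded potentials $-t\log|Df|$, the general results known to us rest on the Koebe principle. Przytycki and Rivera-Letelier \cite{PRL} proved analyticity of the pressure for transitive multimodal maps which are $C^3$, or satisfy a bounded distortion hypothesis. Iommi and Todd \cite{IT} proved existence, uniqueness and differentiability for maps with negative Schwarzian derivative, including some cusp maps, and Dobbs and Todd \cite{DT} treat discontinuous maps under a Schwarzian condition. Without such a condition there are the coding of Lima \cite{Lima}, for measures which approach the singular set slowly, and the work of Pinheiro and Varandas \cite{PV} on H\"older potentials. A positive exponent is known to produce an absolutely continuous invariant measure under a Schwarzian condition \cite{Keller:Exp}, under slow recurrence \cite{ABV}, and for $C^r$ maps when the exponent exceeds a threshold which vanishes for $r=\infty$ \cite{Delplanque}; see also \cite{ALV}.

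We control distortion by subdividing, and several ideas are borrowed. That a short interval meets at most two branches of an iterate is the starting point of Hofbauer's theory \cite{Hofbauer}. That a bounded cost for each step of $f^N$ is negligible goes back to Yomdin \cite{Yomdin}, and is used to construct invariant measures in \cite{Burguet, Delplanque}. We lift measures by averaging, as Keller does \cite{Keller:Lift}. Looking for one coding with little complexity at infinity is in the spirit of \cite{PRL, BCS}. The new points are Lemma~\ref{lem:uniform}, which bounds the cost without smoothness or bounded derivative, and Lemmas~\ref{lem:mass} and~\ref{lem:lift}, in which dimension takes the place of recurrence assumptions.

\begin{dfn}
Let $I$ be a compact interval of length one and let $I_1,\ldots,I_p$ be pairwise disjoint open subintervals. We call $f:\bigcup_j I_j\to I$ a \emph{non-flat cusp map} if there is $\alpha\in(0,1]$ such that, on each $I_j=(a,b)$, the map is $C^1$ and
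$$
|Df(x)|=(x-a)^{\ell-1}(b-x)^{\ell'-1}e^{u(x)}.
$$
Here $\ell,\ell'>0$ and the $\alpha$-H\"older function $u$ depend on $j$.
\end{dfn}

These maps are weak piecewise monotone cusp maps in the sense of \cite{Dobbs:Pesin}. They include multimodal maps with non-flat critical points, expanding and contracting Lorenz maps, and maps with both critical points and singularities. We write $f^n(W)$ for the image of the part of $W$ on which $f^n$ is defined. The map is \emph{transitive} if, for all non-empty open intervals $W,W'\subset I$, some $f^n(W)$ with $n\geq1$ meets $W'$. A \emph{H\"older potential} is a function which is H\"older on each $I_j$.

Invariant measures are Borel probability measures carried by points whose whole orbit is defined. Let $\cM_+$ be the set of ergodic invariant measures $\mu$ for which $\log|Df|$ is integrable and $\chi_\mu:=\int\log|Df|\,d\mu>0$. Let $\chi_{\inf}$ and $\chi_{\sup}$ be the infimum and supremum of $\chi_\mu$ on $\cM_+$. Given a H\"older potential $\phi$ and a real number $t$, put $\psi_{\phi,t}:=-\phi-t\log|Df|$ and
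$$
P(\phi,t):=\sup_{\mu\in\cM_+}\Big(h_\mu+\int\psi_{\phi,t}\,d\mu\Big),
\qquad
\beta(\phi,t):=\sup_{\mu\in\cM_+}\int\psi_{\phi,t}\,d\mu .
$$
The quantity in brackets is the \emph{free energy} of $\mu$. An \emph{equilibrium measure} is a measure in $\cM_+$ with free energy $P(\phi,t)$.

\begin{thm}\label{thm:main}
Let $f$ be a non-flat cusp map and $\phi$ a H\"older potential. Suppose that $t>0$ or $\chi_{\sup}<\infty$, and that $P(\phi,t)>\beta(\phi,t)$. Then
\begin{enumerate}[(a)]
\item there is at least one equilibrium measure, there are only finitely many, and they have positive entropy;
\item each is an average of finitely many measures which, for some iterate of $f$, are invariant and exponentially mixing for H\"older observables;
\item for every H\"older potential $\phi'$, the function $(s,t')\mapsto P(\phi+s\phi',t')$ is, near $(0,t)$, the maximum of finitely many real-analytic functions.
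\end{enumerate}
If $f$ is transitive, the equilibrium measure is unique and the function in \textup{(c)} is real-analytic near $(0,t)$.
\end{thm}

This gives the phase diagram of the geometric pressure $P(t):=P(0,t)$. Let $f$ be transitive and let some $\mu\in\cM_+$ have positive entropy. We have $\beta(0,t)=-t\chi_{\inf}$ for $t\geq0$ and $\beta(0,t)=-t\chi_{\sup}$ for $t<0$. Where it is finite, $P-\beta$ does not increase as $t$ moves away from $0$. Hence there are $t_-\leq0$ and $t_+\geq h_\mu/\chi_\mu$, possibly infinite, such that:
\begin{itemize}
\item on $(t_-,t_+)$, the pressure is real-analytic and the equilibrium measure is unique;
\item to the right of $t_+$ the pressure is affine, and to the left of $t_-$ it is affine or identically $+\infty$.
\end{itemize}

For a point $x$ whose orbit is defined, let $\chi^+(x):=\limsup_n\frac1n\log|Df^n(x)|$. We write $\HD(\mu)$ for the least Hausdorff dimension of a set of full measure.

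\begin{thm}\label{thm:ac}
Let $f$ be a non-flat cusp map.
\begin{enumerate}[(a)]
\item Lebesgue almost every point with $\chi^+>0$ lies in the basin of an ergodic, absolutely continuous invariant measure with positive entropy. For each $\chi>0$, finitely many measures suffice for the points with $\chi^+>\chi$.
\item An ergodic invariant measure $\mu$ with positive entropy is absolutely continuous if and only if $\HD(\mu)=1$.
\end{enumerate}
\end{thm}

Part (b) is the criterion of Ledrappier \cite{Ledrappier} and Dobbs \cite{Dobbs:Cusp} with the integrability of $\log|Df|$ removed. Integrability is not automatic for maps with both critical points and singularities, see \cite{OV}.

\begin{thm}\label{thm:flat}
There is a unimodal map $f$ of $[0,1]$, equal to $x^{2/3}$ near $0$ and $C^\infty$ on $(0,1]$, with a single, flat, critical point and the following properties. It is a weak piecewise monotone cusp map in the sense of \cite{Dobbs:Pesin}. For every $t\in(0,1)$,
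$$
P(0,t)=(1-t)\log2>0\geq\beta(0,t),
$$
and there is no equilibrium measure.
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:ac} come from an induced map which, up to the choice of one small number, does not depend on the potential.

\begin{dfn}\label{dfn:scheme}
A \emph{Markov scheme} consists of finitely many pairwise disjoint open intervals, the \emph{cells}, and countably many pairwise disjoint open intervals $\omega$, the \emph{edges}. Each edge has its closure in a cell and has a time $\tau=\tau(\omega)\geq1$ such that $F:=f^\tau$ maps $\omega$ diffeomorphically onto a cell. We require that $|DF|\geq2$ and that there are $K,\gamma>0$ and $\theta\in(0,1)$ such that, for every edge $\omega$, all $x,y\in\omega$ and $0\leq k\leq\tau$,
\begin{equation}\label{eqn:dist}
|f^kx-f^ky|\leq K\theta^{\tau-k}|Fx-Fy|^\gamma,\qquad
\Big|\log\frac{DF(x)}{DF(y)}\Big|\leq K|Fx-Fy|^\gamma .
\end{equation}
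An edge leads from the cell containing it to the cell $F(\omega)$. The scheme is \emph{irreducible} if the resulting graph is strongly connected. It \emph{generates} $\mu$ if there is an ergodic $F$-invariant probability measure $\nu$, called a \emph{lift} of $\mu$, with $\int\tau\,d\nu<\infty$ and
\begin{equation}\label{eqn:spread}
\mu=\frac1{\int\tau\,d\nu}\sum_{j\geq0}f^j_*\big(\nu|_{\{\tau>j\}}\big).
\end{equation}
\end{dfn}

\begin{thm}\label{thm:scheme}
Let $f$ be a non-flat cusp map and $0<\eps<1/2$. There is a Markov scheme such that
\begin{enumerate}[(i)]
\item $\sum_\omega|\omega|^\eps e^{-\eps\tau(\omega)}<\infty$;
\item $\sum_{k<\tau}\big|\log|Df(f^kx)|\big|\leq Ke^{\eps\tau}(1-\log|\omega|)$ for every edge $\omega$ and $x\in\omega$;
\item every ergodic $\mu$ with $h_\mu>2\eps$ and $\HD(\mu)>2\eps$ is generated by the scheme.
\end{enumerate}
If $f$ is transitive and some ergodic measure has positive entropy and positive dimension, the scheme can be taken irreducible.
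\end{thm}

Statements (i) and (ii) are proved in Lemma~\ref{lem:scheme}, statement (iii) in Lemma~\ref{lem:lift}, and irreducibility in Lemma~\ref{lem:irreducible}. The other three theorems then follow in order.

We make no claim about the case $P=\beta$, where phase transitions occur. As in \cite{Dobbs:Pesin}, the measures studied have positive finite exponent; the others take no part in our definition of pressure. The example of Theorem~\ref{thm:flat} hides fine structure near a flat point and magnifies it later, a device familiar from maps without a measure of maximal entropy \cite{Buzzi}.

\section{Proof}

For a function $u$ on an interval $Q$, set
$$
[u]_Q:=\sup_{x\neq y\in Q}|u(x)-u(y)|\Big(\frac{|Q|}{|x-y|}\Big)^\alpha .
$$
This bounds the oscillation of $u$, and $[u]_Q\leq|Q|\sup_Q|Du|$ when $u$ is $C^1$. If $Q'\subset Q$ then $[u]_{Q'}\leq(|Q'|/|Q|)^\alpha[u]_Q$. Changing variable by a diffeomorphism $h$ of \emph{distortion} $\sup|Dh|/\inf|Dh|\leq\lambda$ changes the seminorm by a factor of at most $\lambda$.

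A \emph{germ} is a point $c$ together with a side of $c$. A monotone $C^1$ map $h$, defined on that side of $c$, has \emph{order} $\ell>0$ there if
$$
|Dh(x)|=|x-c|^{\ell-1}e^{u(x)},
$$
where $u$ has a finite limit at $c$, and $[u]_Q\to0$ as $Q$ tends to $c$ through intervals with $|Q|\leq\dist(Q,c)$. The map $f$ has an order at every germ at which it is defined. This order is $1$ except perhaps at the $2p$ ends of the intervals $I_j$.

\begin{lem}\label{lem:orders}
Orders multiply under composition.
\end{lem}
\begin{proof}
Let $h_1$ have order $\ell_1$ at $c$, let $h_2$ have order $\ell_2$ at the image germ $c'$, and let $u_1,u_2$ be the corresponding functions. Write $|h_1(x)-c'|=|x-c|^{\ell_1}e^{v(x)}$. Integrating $|Dh_1|$ shows that $v$ has a finite limit at $c$ and that $(x-c)Dv(x)\to0$. Thus $[v]_Q\to0$. Now
$$
|D(h_2\circ h_1)(x)|=|x-c|^{\ell_1\ell_2-1}\exp\big(u_1+(\ell_2-1)v+u_2\circ h_1\big)(x).
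$$
The distortion of $h_1$ on $Q$ is bounded, and $h_1(Q)$ divides into boundedly many equal intervals, each no longer than its distance from $c'$. Hence $[u_2\circ h_1]_Q\to0$.
\end{proof}

The map $f$ acts on germs. Call a cycle of germs \emph{superattracting} if the product of its orders exceeds $1$. Such a cycle contains an end $c$ of some $I_j$, so there are finitely many. Points in a small one-sided neighbourhood of $c$ converge to the cycle doubly exponentially fast. They are not recurrent, so they carry no invariant measure. Along their orbits, $|Df|$ is comparable to the ratio of consecutive distances to the cycle, so $\chi^+=-\infty$ there.

Remove one such neighbourhood from the domain for each superattracting cycle. What remains is a non-flat cusp map with the same invariant measures and the same points with $\chi^+>0$, and a scheme for it is a scheme for $f$. If $f$ is transitive, there is nothing to remove. Until the proof of Theorem~\ref{thm:flat}, we therefore assume that \emph{no cycle is superattracting}.

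A \emph{branch} of $f^N$ is a connected component of its domain. In the next lemma it is essential that $L$ and $\eta$ do not depend on $N$.

\begin{lem}\label{lem:uniform}
There are $L\geq1$ and $0<\eta\leq1/20$, with $\eta^\alpha\leq1/2$, as follows. For each $N\geq1$ there are $\delta>0$ and $C\geq1$ such that, for every branch $V$ of $g:=f^N$ and every interval $Q\subset V$,
\begin{enumerate}[(a)]
\item $|V|>\delta$, and $[\log|Dg|]_Q\leq1/10$ whenever $|Q|\leq\min(\delta,\eta\,\dist(Q,\partial V))$;
\item $|g(Q)|\geq|Q|^L/C$;
\item $\sum_{i<N}\big|\log|Df(f^ix)|\big|\leq C(1-\log\dist(x,\partial V))$ for $x\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the product of $\max(1,\ell)$ over the orders $\ell$ at the $2p$ ends. Take $N$ consecutive germs of an orbit and delete complete cycles until the remaining germs are distinct. Each deleted cycle has product at most $1$. By Lemma~\ref{lem:orders}, the order of $g$ at either end of $V$ lies in $(0,L]$.

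Choose $\eta\leq1/(20L)$ with $\eta^\alpha\leq1/2$. If $|Q|\leq\eta\,\dist(Q,\partial V)$ and $Q$ tends to an end $c$ of $V$, then
$$
[\log|Dg|]_Q\leq L\frac{|Q|}{\dist(Q,c)}+o(1)\leq\frac1{20}+o(1).
$$
On compact subsets of $V$, the function $\log|Dg|$ is $\alpha$-H\"older, so $[\log|Dg|]_Q\to0$ as $|Q|\to0$ there. There are finitely many branches, and (a) follows.

Next, $|Dg|$ is at least a constant times $\dist(\cdot,\partial V)^{L-1}$. Integrating over the middle third of $Q$ gives (b). Finally, each $f^i$ with $i\leq N$ has an order at both ends of $V$, which gives (c).
\end{proof}

We now construct the scheme. Fix a family $\cW$ of disjoint open subintervals of $(0,1)$, covering all but countably many points, such that
$$
|Q|\leq\eta\,\dist(Q,\{0,1\})\ \text{ for } Q\in\cW,\qquad \sum_{Q\in\cW}|Q|^\eps<\infty .
$$
For instance, cut dyadically towards both ends and divide each resulting interval into $\lceil1/\eta\rceil$ equal parts. The affine copy of $\cW$ in an interval will be called its \emph{Whitney partition}.

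Fix also a finite set $E\subset I$. It is empty except in Lemma~\ref{lem:irreducible}. Put
$$
B:=2e(\#E+2)\sum_{Q\in\cW}|Q|^\eps
$$
and choose $N$ so that
\begin{equation}\label{eqn:N}
\max(B,2L)\leq e^{\eps N/2}.
\end{equation}
Let $g=f^N$ and $\delta$ be as in Lemma~\ref{lem:uniform}. An open interval is \emph{short} if its length is at most $\delta$.

Put $r:=\delta/(4\#E+2)$ and divide $I$ into equal intervals of some length $\kappa\leq r$. The \emph{cells} are the interiors of those at distance at least $r$ from $E$. Let $D$ be their number. The other grid intervals form at most $\#E$ blocks, of total length at most $4r\#E$. Given an open interval $R\subset I$, remove from it the closures of the cells which it contains, and call the components of what is left the \emph{remainders} of $R$. There are at most $\#E+2$ remainders. Each has length at most $4r\#E+2\kappa$, so is short.

Starting from a short interval $J_0$, we define \emph{active} and \emph{stopped} pieces. The only piece of generation $0$ is $J_0$, and it is active. Let $\omega$ be an active piece of generation $n$, so that $J:=g^n(\omega)$ is short. Then $J$ meets at most two branches of $g$. For each interval $Q$ in the Whitney partitions of these intersections, split $g(Q)$ into the cells it contains and its remainders. Pull these intervals back by $g^{n+1}$, through $Q$, into $\omega$. The results are the \emph{children} of $\omega$, of generation $n+1$. Those coming from cells are stopped and have no children. Those coming from remainders are active. Apart from countably many points, the children cover the part of $\omega$ on which $g^{n+1}$ is defined.

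\begin{lem}\label{lem:pieces}
Let $\omega$ be a piece of generation $n$. Then
$$
\big[\log|Dg^n|\circ(g^n|_\omega)^{-1}\big]_{g^n\omega}\leq1\qquad\text{and}\qquad|\omega|\leq(e\eta)^n|J_0| .
$$
The sum of $|\omega|^\eps$ over the active pieces of generation $n$ is at most $B^n$, and over the stopped ones at most $DB^n$.
\end{lem}
\begin{proof}
Suppose the first estimate holds for an active piece $\omega$. Let $J$ and $Q$ be as above, and let $u$ be the function in brackets. Since $|Q|\leq\eta|J|$, we have $[u]_Q\leq\eta^\alpha$. Lemma~\ref{lem:uniform}(a) applies to $Q$, so
$$
[(u+\log|Dg|)\circ(g|_Q)^{-1}]_{g(Q)}\leq e^{1/10}(\eta^\alpha+1/10)<1 .
$$
Restriction does not increase the seminorm, so the first estimate holds for the children.

In particular $g^n$ has distortion at most $e$ on $\omega$, and a child passing through $Q$ has length at most $e|\omega||Q|/|J|$. Each $Q$ gives at most $\#E+2$ active children and at most $D$ stopped ones. The other estimates follow by induction.
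\end{proof}

We allow finitely many \emph{marked} intervals with pairwise disjoint closures. There are none except in Lemma~\ref{lem:irreducible}. Each has its closure in a cell and in the domain of an iterate $f^\tau$ which maps it onto a cell with $|Df^\tau|\geq2$. The \emph{starting intervals} are the remainders of $I$ and the components of the cells once the closures of the marked intervals are removed. They are short and finite in number.

The \emph{edges} are the marked intervals and the stopped pieces of those starting intervals which lie in cells. A stopped piece of generation $n$ has time $\tau=nN$.

\begin{lem}\label{lem:scheme}
This is a Markov scheme, and it satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:scheme}.
\end{lem}
\begin{proof}
The finitely many marked intervals affect only the constants. Let $\omega$ be a stopped piece of generation $n$. It lies in a Whitney interval compactly contained in its cell, so $|\omega|\leq\eta\kappa$ and $|DF|\geq1/(e\eta)\geq2$. The second inequality in (\ref{eqn:dist}) is contained in Lemma~\ref{lem:pieces}.

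For $k<n$, the interval $g^k\omega$ is a piece of generation $n-k$ for the construction started at the image of the $k$th generation ancestor of $\omega$. Hence, for $x,y\in\omega$,
$$
|g^kx-g^ky|\leq e\kappa^{-1}(e\eta)^{n-k}|Fx-Fy| .
$$
As $f,\ldots,f^{N-1}$ are H\"older on their branches, the first inequality in (\ref{eqn:dist}) follows. Statement (i) follows from Lemma~\ref{lem:pieces} and (\ref{eqn:N}).

For (ii), put $a_k:=-\log|g^k\omega|$. Lemma~\ref{lem:uniform}(b) gives $a_{k+1}\leq La_k+\log C$, so $a_k\leq(2L)^k(a_0+\log C)$. For $k<n$, the interval $g^k\omega$ lies in a Whitney interval, so its distance from the ends of its branch is at least $e^{-a_k}$. Apply Lemma~\ref{lem:uniform}(c), sum over $k<n$ and use (\ref{eqn:N}).
\end{proof}

A \emph{$k$-cylinder} is a component of the domain of $F^k$, the $0$-cylinders being the cells. On a $k$-cylinder, $F^k=f^{T_k}$ with $T_k:=\sum_{i<k}\tau\circ F^i$. By (\ref{eqn:dist}), $F^k$ has uniformly bounded distortion there.

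We shall also need to look in the middle of an edge. A \emph{node} is an interval $\omega$, together with integers $k(\omega)$ and $T(\omega)$, of one of the following kinds:
\begin{itemize}
\item a $k$-cylinder, with $T=T_k$;
\item an active piece of generation $n$ of a starting interval, with $k=0$ and $T=nN$;
\item the pull-back of such a piece by $F^k$ into a $k$-cylinder, $k\geq1$, with $T=T_k+nN$.
\end{itemize}
On each node, $f^T$ is a diffeomorphism of uniformly bounded distortion. With countably many exceptions, a point whose orbit is defined either lies outside the cells and in a stopped piece, or lies in nodes with $T\to\infty$ and $|\omega|\to0$.

\begin{lem}\label{lem:mass}
There is $A>1$ as follows. For every finite Borel measure $\mu$ on $I$ and $\mu$-almost every $x$, there is $c(x)>0$ such that every node $\omega\ni x$ satisfies
$$
\mu(\omega)\geq c(x)\,|\omega|^\eps e^{-\eps T(\omega)}A^{-k(\omega)} .
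$$
\end{lem}
\begin{proof}
The pull-back of an interval $R$ through an edge $\omega$ has length at most a constant times $|\omega||R|$. By (i), Lemma~\ref{lem:pieces} and (\ref{eqn:N}), the sum of $|\omega|^\eps e^{-\eps T}$ over the nodes with a given $k$ therefore grows at most exponentially in $k$. For large $A$, the weights $w(\omega):=|\omega|^\eps e^{-\eps T}A^{-k}$ have finite sum. The nodes with $\mu(\omega)<c\,w(\omega)$ have union of measure at most $c\sum w$. Let $c\to0$.
\end{proof}

Let $\mu$ be ergodic. Since $f$ is locally Lipschitz on its domain, the lower pointwise dimension $\liminf_{\rho\to0}\log\mu(B(x,\rho))/\log\rho$ does not increase along orbits. It is therefore almost everywhere constant, and so equals $\HD(\mu)$.

If $h_\mu>0$, then $\mu$ has no atoms and the partition $\{I_j\}$ is generating. Indeed, the non-trivial sets of points sharing an infinite itinerary form a countable family of intervals. If one of them had positive measure, an iterate of $f$ would map it monotonically into itself, and $\mu$ would sit on a periodic orbit. In particular, $h_\mu\leq\log p$ always.

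\begin{lem}\label{lem:lift}
If $\mu$ is ergodic, $h_\mu>2\eps$ and $\HD(\mu)>2\eps$, then the scheme generates $\mu$.
\end{lem}
\begin{proof}
Fix $h\in(2\eps,h_\mu)$. A node lies in a branch of $f^T$. So, for almost every $x$ and all nodes $\omega\ni x$ with $T$ large and $|\omega|$ small, the Shannon--McMillan--Breiman theorem and the bound on dimension give
$$
\mu(\omega)\leq e^{-hT}\qquad\text{and}\qquad\mu(\omega)\leq|\omega|^{2\eps}.
$$
Take the geometric mean and compare with Lemma~\ref{lem:mass}. The length of $\omega$ cancels:
\begin{equation}\label{eqn:freq}
A^{k(\omega)}\geq c(x)\,e^{(h/2-\eps)T(\omega)} .
\end{equation}
Thus $T$ cannot tend to infinity while $k$ stays bounded. Almost every point outside the cells therefore lies in a stopped piece, so the union $X$ of the cells has positive measure. At almost every point of $X$ all iterates of $F$ are defined. Moreover $T_k\leq C_0k$ for all large $k$, where $C_0$ depends only on $A$, $h$ and $\eps$.

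Define
$$
\nu_n:=\frac1n\int_X\ \sum_{k\geq0\,:\,T_k(x)<n}\delta_{F^kx}\ d\mu(x).
$$
The times $T_k(x)$ are distinct, so $\nu_n\leq\frac1n\sum_{j<n}f^j_*\mu=\mu$. By Fatou's lemma, $\liminf\nu_n(X)\geq\mu(X)/C_0$. By telescoping, $\|F_*\nu_n-\nu_n\|\leq2/n$. Also $\int\min(\tau,M)\,d\nu_n\leq(n+M)/n$ for every $M$.

Take a weak-$*$ limit of the densities in $L^\infty(\mu)$. We obtain a non-zero $F$-invariant measure $\nu\leq\mu$ with $\int\tau\,d\nu\leq1$. The right-hand side of (\ref{eqn:spread}) is then an $f$-invariant probability measure which is absolutely continuous with respect to $\mu$, so equals $\mu$. As $\mu$ is extremal among invariant measures, (\ref{eqn:spread}) also holds for almost every ergodic component of $\nu$.
\end{proof}

Conversely, any ergodic $F$-invariant $\nu$ with $\int\tau\,d\nu<\infty$ is the lift of an ergodic measure $\mu$. Write $S_\tau\psi:=\sum_{k<\tau}\psi\circ f^k$. For $\psi$ non-negative or $\mu$-integrable,
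\begin{equation}\label{eqn:abramov}
\int S_\tau\psi\,d\nu=\int\tau\,d\nu\int\psi\,d\mu,\qquad h_\nu(F)=h_\mu\int\tau\,d\nu .
\end{equation}
The second identity is Abramov's formula, see \cite{Zweimuller}.

\begin{lem}\label{lem:cover}
If $f$ is transitive and $W$ is a non-empty open interval, then $V(W):=\bigcup_{n\geq0}f^n(W)$ has finite complement in $I$.
\end{lem}
\begin{proof}
The set $V(W)$ is open, dense and forward invariant. Call a component \emph{special} if it contains an end of some $I_j$. There are finitely many special components, and the image of each meets finitely many components. Any other component lies in one $I_j$, since the domain of $f$ is dense, and is mapped into a single component. By transitivity, following these successors from any component leads in finitely many steps to a special component or back to the start. Every component is reached from the one containing $W$, so there are only finitely many.
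\end{proof}

\begin{lem}\label{lem:irreducible}
Let $f$ be transitive, with an ergodic measure of positive entropy and positive dimension. Then $E$, $\kappa$ and the marked intervals can be chosen so that the scheme is irreducible.
\end{lem}
\begin{proof}
Lift the given measure to an auxiliary scheme, built with a sufficiently small $\eps$, empty $E$ and no marks. The lift has positive entropy, so some cell carries two different first-return loops. The periodic point $z$ of one of them is repelling and has infinitely many preimages under iterates of $f$. For any $W$, the complement of $V(W)$ is finite and contains all preimages of its points. Hence $z\in V(W)$ for every $W$.

Let $d$ be the period of $z$ and $\zeta$ the branch of $f^{-d}$ fixing $z$. Let $O$ be a small open interval centred at $z$ on which $\zeta$ is a contraction. Put $E:=I\setminus V(O)$. This set is chosen before $N$, $\delta$ and $r$, as the construction requires.

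Every point outside $E$ has a neighbourhood which is the diffeomorphic image of a subinterval of $O$ under an iterate of $f$. By compactness, if $\kappa$ is small enough then the closure of every cell $U'$ lies in such a neighbourhood. Thus $U'=f^a(W')$, where the closure of $W'$ lies in $O$ and in the domain of $f^a$.

In each cell $U$ choose $D$ open intervals with disjoint closures contained in $U$, one for each cell $U'$. The one assigned to $U'$ contains an interval mapped diffeomorphically by some $f^b$ onto a neighbourhood of $z$. For large $j$, this neighbourhood contains the closure of $\zeta^j(W')$. Mark the pull-back of $\zeta^j(W')$ by $f^b$, with $\tau=b+jd+a$. It is mapped onto $U'$, and $|Df^\tau|\geq2$ on it if $j$ is large. There is now an edge from every cell to every cell.
\end{proof}

This proves Theorem~\ref{thm:scheme}. We recall what is needed from symbolic dynamics. By a \emph{component} $\cC$ we mean a maximal strongly connected subgraph with at least one edge. There are finitely many, and every ergodic $F$-invariant measure lives on one of them. Let $\Lambda_\cC$ be the set of points whose $F$-orbit is defined and uses only edges of $\cC$. Edges are compactly contained in cells and $|DF|\geq2$, so $F$ on $\Lambda_\cC$ is conjugate to the edge shift of $\cC$. This shift is finitely irreducible, because there are finitely many cells.

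Let $\Phi$ be a function on $\Lambda_\cC$ whose oscillation on $k$-cylinders, $k\geq1$, is bounded by a constant times an exponentially decreasing sequence. Suppose it is \emph{summable}, meaning that $\sum_{\omega\in\cC}\sup_\omega e^\Phi<\infty$. Let $\fP_\cC(\Phi)$ be the exponential growth rate of the sum, over $k$-cylinders, of $\sup\exp\sum_{i<k}\Phi\circ F^i$. The following facts are in \cite[Chapter~2]{MU} and \cite{BS}; a periodic graph is handled by passing to a power of $F$.
\begin{itemize}
\item $\fP_\cC(\Phi)$ is finite. It is the supremum of $h_\nu(F)+\int\Phi\,d\nu$ over ergodic $\nu$ with $\Phi\in L^1(\nu)$, and also over ergodic $\nu$ carried by finitely many edges.
\item There is a unique invariant \emph{Gibbs measure}, and it is ergodic. It gives each $k$-cylinder mass uniformly comparable to $\exp(\sum_{i<k}\Phi\circ F^i-k\fP_\cC(\Phi))$. No other measure attains the supremum. The Gibbs measure attains it if it integrates $\Phi$.
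\item If $\Phi$ depends affinely on finitely many real parameters, $\fP_\cC(\Phi)$ is real-analytic in the interior of the set where $\Phi$ is summable.
\end{itemize}
By (\ref{eqn:dist}), the oscillation condition holds for $\tau$, for $\log|DF|$ and for $S_\tau\phi$ with $\phi$ a H\"older potential. We shall also use the formula
\begin{equation}\label{eqn:dim}
\HD(\mu)=h_\mu/\chi_\mu\qquad\text{for $\mu\in\cM_+$ with $h_\mu>0$},
\end{equation}
from \cite{Dobbs:Cusp, Dobbs:Pesin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\phi'$ and let $(s,t')$ range over a small neighbourhood $\cN$ of $(0,t)$. Write $\psi$, $P$ and $\beta$ for the values at $(\phi+s\phi',t')$, and $\beta_a$ for $\beta(\phi+s\phi',t'-a)$. Since $t>0$ or $\chi_{\sup}<\infty$, the functions $P$ and $\beta_a$ are finite for small $|a|$. They are convex, hence continuous, in the parameters. Shrinking $\cN$, we find $h_0>0$ with $P-\beta\geq2h_0$ on $\cN$.

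Let $\mu\in\cM_+$ have free energy at least $P-h_0$. Then $h_\mu\geq h_0$. For a fixed small $a>0$,
$$
a\chi_\mu\leq\beta_a-\int\psi\,d\mu\leq\beta_a-P+h_0+\log p .
$$
By (\ref{eqn:dim}), the entropies and dimensions of all such measures are bounded below by a positive constant, uniformly on $\cN$. Choose $\eps<h_0$ less than half this constant, and so small that
$$
P-\beta_{2\eps}>3\eps\quad\text{on }\cN,
$$
shrinking $\cN$ again if necessary. Take the scheme of Theorem~\ref{thm:scheme}, irreducible if $f$ is transitive. It generates all these measures.

Let $\omega$ be an edge of a component $\cC$. One of finitely many fixed paths completes $\omega$ to a loop. The periodic point of this loop is repelling, so its orbit carries a measure in $\cM_+$. The average of $\psi+2\eps\log|Df|$ along this orbit is thus at most $\beta_{2\eps}$. By (\ref{eqn:dist}),
$$
S_\tau\psi+2\eps\log|DF|\leq\tau\beta_{2\eps}+C\quad\text{on }\omega,
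$$
with $C$ independent of $\omega$. As $|DF|^{-1}$ is comparable to $|\omega|$, we obtain
\begin{equation}\label{eqn:tail}
\exp(S_\tau\psi-P\tau)\leq C|\omega|^{2\eps}e^{-3\eps\tau}\quad\text{on }\omega .
\end{equation}
By (i), $S_\tau\psi-q\tau$ is summable for $q>P-\eps$. So
$$
\fP_\cC(q):=\fP_\cC(S_\tau\psi-q\tau)
$$
is real-analytic in $(s,t',q)$ on this open set. Its derivative in $q$ is at most $-1$, because $\tau\geq1$.

We claim that, throughout $\cN$,
\begin{equation}\label{eqn:root}
\max_\cC\fP_\cC(P)=0 .
\end{equation}
An ergodic $\nu$ carried by finitely many edges is the lift of a measure in $\cM_+$, so $\fP_\cC(P)\leq0$ by (\ref{eqn:abramov}). If $P-\eps<q<P$, some measure in $\cM_+$ has free energy greater than $q$. It has a lift, and (\ref{eqn:abramov}) gives $\max_\cC\fP_\cC(q)>0$. Letting $q$ increase to $P$ proves (\ref{eqn:root}).

Call $\cC$ \emph{leading} if $\fP_\cC(P)=0$ at the parameter $(0,t)$. For a leading component, the implicit function theorem gives a real-analytic root $q_\cC(s,t')$ of $\fP_\cC$. For the other components, $\fP_\cC(P)$ stays negative near $(0,t)$. By (\ref{eqn:root}), $P$ is locally the maximum of the functions $q_\cC$. This is (c).

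Now work at $(0,t)$. An equilibrium measure has a lift $\nu$, and $h_\nu(F)+\int(S_\tau\psi-P\tau)\,d\nu=0$. So $\nu$ is the Gibbs measure of a leading component, and there are finitely many equilibrium measures.

Conversely, let $\nu$ be the Gibbs measure of a leading component. By (\ref{eqn:tail}) and (i),
\begin{equation}\label{eqn:moment}
\sum_\omega\nu(\omega)\,|\omega|^{-\eps}e^{2\eps\tau(\omega)}<\infty .
\end{equation}
Hence $\nu$ is the lift of an ergodic measure $\mu$. By (ii), (\ref{eqn:moment}) and (\ref{eqn:abramov}), $\log|Df|$ is $\mu$-integrable. Since $|DF|\geq2$, we have $\mu\in\cM_+$. The potential $S_\tau\psi-P\tau$ is $\nu$-integrable, so $\nu$ attains the supremum $0$, and $\mu$ has free energy $P$. Its entropy is at least $P-\beta$. This proves (a). If $f$ is transitive there is only one component, which gives uniqueness and analyticity.

For (b), fix a cell $U$ of the component and let $R$ be the first return time of $F$ to $U$. Then $F^R$ has full branches. By the Gibbs property, conditionally on any cylinder, $U$ is visited within the next $D$ steps with probability bounded below. So $\nu(R>k)$ is exponentially small in $k$. The Gibbs property and (\ref{eqn:moment}) also give $\int e^{\eps T_k}d\nu\leq C^k$, whence
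$$
\nu(T_R>n)\leq\nu(R>k)+C^ke^{-\eps n}.
$$
Taking for $k$ a small multiple of $n$ shows that $T_R$ has an exponential tail.

By (\ref{eqn:dist}), H\"older observables lift to functions on the tower over $F^R$ which are H\"older for the separation time. Young's theorem \cite{Young} says that such a tower, with exponential tail and H\"older Jacobian, is exponentially mixing when the return times have greatest common divisor $1$. If the divisor is $d$, we apply it to the $d$th iterate on each of the $d$ cyclically permuted parts of the tower, and project.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
(a) Fix $\chi>0$ and choose $\eps$ with $(1-\eps)\chi>\eps$. Use the scheme with empty $E$ and no marks. The cells then cover all but finitely many points, and all times are multiples of $N$. Preimages of Lebesgue null sets are null, so we may discard null sets along orbits.

If $\chi^+(x)>\chi$, then some $y=f^i(x)$ with $i<N$ satisfies $|Df^T(y)|>e^{\chi T}$ for infinitely many multiples $T$ of $N$. For each such $T$, the point $y$ lies in a node $\omega$ with $T(\omega)=T$. By bounded distortion, $|\omega|\leq Ce^{-\chi T}$. Lemma~\ref{lem:mass}, applied to Lebesgue measure, gives
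$$
A^{k(\omega)}\geq c(y)\,e^{((1-\eps)\chi-\eps)T}
$$
for some $c(y)>0$. Thus all iterates of $F$ are defined at $y$, and
\begin{equation}\label{eqn:liminf}
\liminf_k T_k(y)/k<\infty .
\end{equation}
The $F$-orbit of $y$ eventually enters some $\Lambda_\cC$, and (\ref{eqn:liminf}) persists along the orbit. We need only consider components for which (\ref{eqn:liminf}) holds on a subset of $\Lambda_\cC$ of positive Lebesgue measure.

Take such a component. Applying $F^k$ to the cylinders about a density point shows that $\Lambda_\cC$ has full measure in some cell of $\cC$. By forward invariance and strong connectedness, it has full measure in every cell of $\cC$. Therefore $\fP_\cC(-\log|DF|)=0$, and the Gibbs measure $\nu$ of $-\log|DF|$ is equivalent to Lebesgue measure on these cells. It has positive entropy, as $k$-cylinders have mass $O(2^{-k})$.

By Birkhoff's theorem and (\ref{eqn:liminf}), $\int\tau\,d\nu<\infty$. So $\nu$ is the lift of an ergodic, absolutely continuous measure with positive entropy. The basin of this measure contains almost every point of the cells of $\cC$, and hence almost every point whose orbit enters $\Lambda_\cC$. There are finitely many components. Let $\chi$ tend to $0$ along a sequence.

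(b) Absolutely continuous measures have dimension one. Conversely, suppose $\HD(\mu)=1$ and $h_\mu>0$. Take $\eps<\min(1,h_\mu)/2$ and a lift $\nu$, carried by a component $\cC$. By (\ref{eqn:spread}), $\nu$ is bounded by a multiple of $\mu$. Let $\omega_k$ be the $k$-cylinder containing a $\nu$-typical point. For every $d\in(\eps,1)$ and all large $k$, Lemma~\ref{lem:mass} gives
$$
c\,|\omega_k|^\eps e^{-\eps T_k}A^{-k}\leq\nu(\omega_k)\leq|\omega_k|^d .
$$
Since $T_k=O(k)$, we get $-\log|\omega_k|=O(k)$. By Birkhoff's theorem, $\log|DF|$ is $\nu$-integrable. As $\sum|\omega|\leq1$, the partition into edges has finite entropy. The right-hand inequality and the Shannon--McMillan--Breiman theorem now give $h_\nu(F)\geq\int\log|DF|\,d\nu$.

On the other hand, $\fP_\cC(-\log|DF|)\leq0$, because the $k$-cylinders are disjoint. So this pressure is zero and $\nu$ is the Gibbs measure. Thus $\nu(\omega)\leq C|\omega|$ for all cylinders. The part of $\Lambda_\cC$ in an open set $O$ is covered by disjoint cylinders contained in $O$, so $\nu(O)\leq C|O|$. Hence $\nu$ and $\mu$ are absolutely continuous.
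\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Put $c:=1/2$ and $\Gamma(u):=\exp(-(3/2)^u)$, so that $\Gamma(u)^{2/3}=\Gamma(u-1)$. Choose a unimodal map $f_0$ of $[0,1]$, smooth on $(0,1]$ and with $c$ as its only critical point, such that
$$
f_0(x)=x^{2/3}\ \text{ near }0,\qquad
f_0(x)=1-x\ \text{ near }1,\qquad
f_0(x)=1-\Gamma(1/|x-c|)\ \text{ near }c .
$$
We also require that $f_0(x)>x$ on $(0,c]$ and that the fixed point $z>c$ has multiplier $-3/2$. Itineraries are written with the letters $\mathsf L$ and $\mathsf R$.

Fix a large $u_0$ and put
$$
\Delta:=\Gamma([u_0,u_0+3]),\qquad
H_n:=\{x>c: u_0\leq(x-c)^{-1}-n\leq u_0+3\}.
$$
For large $n$, the map $G_n:=f_0^{n+2}|_{H_n}$ is $x\mapsto\Gamma((x-c)^{-1}-n)$. It is an increasing diffeomorphism onto $\Delta$, and each derivative of $G_n^{\pm1}$ is polynomially bounded in $n$. The intervals with itineraries $\mathsf L^k\mathsf R$ are fundamental domains converging to $0$. So, for some fixed $k$, the closure of one of them lies in the interior of $\Delta$.

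We modify $f_0$ successively on a sparse sequence of intervals $H_n$. Suppose $f_{j-1}$ has been defined. Let $n$ be large and $m:=n^2$. Consider the words $w$ of length $m$ which begin with $\mathsf L^k\mathsf R$ and have $\mathsf R$ in every position that is a positive multiple of $K_j:=j+k+1$. Their number $M$ satisfies
$$
2^{m-m/K_j-k-1}\leq M\leq2^m .
$$
Let $\xi_w$ be the branch of $f_{j-1}^{-m}$ on $[c,3/4]$ with itinerary $w$. An orbit segment following $w$ cannot stay to the left of $c$ for $K_j$ consecutive steps. Its points before the last therefore stay in a compact subset of $(0,1)\setminus\{c\}$ which is independent of $n$ and $w$. Take $n$ so large that $H_n$ avoids this set.

Below, $C$ denotes constants which depend on $j$ but not on $n$. By the chain rule, $\|\xi_w\|_{C^j}\leq e^{Cm}$ and $|D\xi_w|\geq e^{-Cm}$. The intervals $\xi_w(H_n)$ lie in $\Delta$, at distance at least $e^{-Cm}$ from each other and from $\partial\Delta$.

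Divide $H_n$ into $2M+1$ equal intervals. Label the even-numbered ones $S_w$, in the order of the intervals $\xi_w(H_n)$. On $S_w$, let $G$ be $\xi_w$ composed with an affine map from $S_w$ onto $H_n$, oriented so that $G$ is increasing.

Extend $G$ to a smooth diffeomorphism from $H_n$ onto $\Delta$ which agrees with $G_n$ to infinite order at the ends and has $\|G\|_{C^j}\leq e^{Cm}$. To do so, on each odd-numbered interval continue the prescribed derivatives from the two ends and cut them off within distance $e^{-C'm}$. For $C'$ large, their integral is less than the required increment. Make up the difference with a multiple of a rescaled fixed bump function, positive in the interior and flat at the ends.

Let $f_j:=f_0\circ G_n^{-1}\circ G$ on $H_n$, and $f_j:=f_{j-1}$ elsewhere. For large $n$, the derivatives of $1-f_0$ of order at most $j$ are bounded on $H_n$ by $\exp(-(3/2)^n/2)$, while those of $G_n^{-1}\circ G$ are bounded by $e^{Cn^2}$. So we can choose $n=n_j$ with $\|f_j-f_{j-1}\|_{C^j}\leq2^{-j}$.

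The iterate $f_j^{n+2+m}$ maps each $S_w$ affinely onto $H_n$, with slope $\pm(2M+1)$. The resulting horseshoe carries an ergodic $f_j$-invariant measure $\mu_j$ with
$$
h_{\mu_j}=\frac{\log M}{n+2+m},\qquad\chi_{\mu_j}=\frac{\log(2M+1)}{n+2+m}.
$$
Its support avoids $0$, $c$ and $1$. We choose all later intervals $H_n$ disjoint from this support and from $H_{n_j}$.

The limit $f$ of the maps $f_j$ is smooth on $(0,1]$, and its only critical point is the flat point $c$. Near $0$, $1/Df$ is H\"older, so $f$ is a weak piecewise monotone cusp map. Every $\mu_j$ belongs to $\cM_+$ for $f$, and $h_{\mu_j}$ and $\chi_{\mu_j}$ both tend to $\log2$. Thus $P(0,t)\geq(1-t)\log2$.

The main theorem of \cite{Dobbs:Pesin}, applied to Lebesgue measure, says that a measure $\mu\in\cM_+$ with positive entropy has $h_\mu\leq\chi_\mu$. It also says that, in the case of equality, $\mu$ dominates a positive multiple of Lebesgue measure on some open interval $W$. Hence, for $0<t<1$ and every $\mu\in\cM_+$,
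$$
h_\mu-t\chi_\mu\leq(1-t)h_\mu\leq(1-t)\log2 .
$$
This gives the value of the pressure. Clearly $\beta(0,t)\leq0$.

Suppose $\mu$ is an equilibrium measure. Then $h_\mu=\chi_\mu=\log2$, so $\mu$ gives mass $2^{-a}$ to every branch of $f^a$, and there is an interval $W$ as above. As the partition is generating, $W$ contains a branch $Z$ of some $f^a$, and $f^a(Z)=(0,1)$. Since $|Df(z)|=3/2<8/5$, the points of $Z$ whose itinerary continues with $\mathsf R^b$ form an interval of length at least a constant times $(5/8)^b$. This interval has mass $2^{-a-b}$. For large $b$ this contradicts the lower bound for $\mu$ on $W$.
\end{proof}

\end{document}
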